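# A short proof of the Bárány–Matoušek–Pór theorem, with the optimal number of convex arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bárány, Matoušek and Pór proved that a curve in $\mathbb R^d$ meeting every hyperplane at most $d+1$ times can be cut into $\exp(O(d))$ convex arcs. We give a short, self-contained proof that works directly on the curve and yields $d+3$ arcs. A supplement shows that the optimal number is $d+2$ for every $d\ge3$.

## 1. Introduction

A *curve* is a continuous map $\gamma:I\to\mathbb R^d$, where $I=[a,b]$ and $a<b$. It is *$(\le k)$-crossing* if $|\{t\in I:\gamma(t)\in H\}|\le k$ for every hyperplane $H$. It is *convex* if it is $(\le d)$-crossing. To *subdivide* $\gamma$ is to cut $I$ into consecutive closed intervals and restrict $\gamma$ to each.

**Theorem 1.** *Let $d\ge2$. Every $(\le d+1)$-crossing curve in $\mathbb R^d$ can be subdivided into at most $d+3$ convex curves, and into at most $d+2$ if it is injective.*

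Let $M(d)$ be the least number of pieces that suffices for all $(\le d+1)$-crossing curves in $\mathbb R^d$.

**Previous results.** The finiteness of $M(d)$ is the main theorem of Bárány, Matoušek and Pór [1]. Their proof gives $M(d)\le\exp(O(d))$, and I know of no later simplification or improvement. They also report $M(3)\le22$ and $M(2)=4$; see Section 4 for a convention affecting the latter value. Their proof has five stages:

1. a characterization of convex polygonal paths;
2. a "flip" property of orientations;
3. a reduction of greedy partitions to short subsequences;
4. an induction on the dimension, with a case analysis in dimension one;
5. a limit argument leading from polygons to curves.

There is also older work on curves of order $n+1$ in projective $n$-space. As I recall it, Haupt [3] studied their decomposition into arcs of order $n$, Scherk [5] bounded the number of singular points of differentiable closed ones by $n+1$, and Derry [2] treated inflections of polygons. I have not been able to consult these three papers, and I use nothing from them. Lemma 2 below is a discrete bound of Scherk's kind, and I claim no priority for its statement.

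**What is new.** Our proof consists of three short lemmas and a greedy choice of cut points. The main change is the quantity used in the induction. We count the *sign changes of the orientation of a sliding window*, where [1] counts blocks of a partition. Our quantity grows by at most one at each step, and the base case is a constant sequence. This removes the reduced subsequences and the case analysis. A direct convexity criterion, Lemma 3, removes the polygons and the limit argument. The linear bound and the exact value of $M(d)$ improve on [1].

**What is borrowed.** Lemma 1 is the flip property of [1], which also follows from Karp's theorem on sign variation [4, Theorem 3.1]. We prove it in a few lines. The ideas of cutting greedily, and of comparing two adjacent windows with a fixed last point, also come from [1].

Section 2 contains the entire proof of Theorem 1. Sections 3 and 4 are supplements on polygonal paths and on the exact value of $M(d)$.

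## 2. The proof

Fix a $(\le d+1)$-crossing curve $\gamma$ and put $v(t)=(1,\gamma(t))\in\mathbb R^{d+1}$. For a finite set $A\subset I$, let $v(A)$ list the vectors $v(t)$, $t\in A$, in increasing order of $t$. Write $A+x$ for $A\cup\{x\}$.

A *tuple* is a set $T\subset I$ with $d+1$ elements. Its *sign* is the sign of
$$D(T)=\det v(T).$$
Thus $D(T)=0$ exactly when $\gamma(T)$ lies in a hyperplane.

A subset of $I$ is *mixed* if it contains both a positive and a negative tuple. By continuity, the interior of a mixed interval is mixed.

A finite set is *generic* if $D\ne0$ on all its tuples. Every finite set can be made generic by an arbitrarily small perturbation. Indeed, place its points one at a time, keeping each new image off the affine hulls of at most $d$ earlier images. Each such hull lies in a hyperplane, so it forbids only finitely many parameters.

**Lemma 1.** *Let $A\subset I$ have $d$ elements, and let $x<y<z$ lie in $I\setminus A$. Then the signs of $A+x$, $A+y$, $A+z$ are neither $+,-,+$ nor $-,+,-$.*

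*Proof.* Suppose otherwise. The function $f(t)=\det(v(t),v(A))$ vanishes on $A$. For $t\notin A$ it equals $(-1)^{r(t)}D(A+t)$, where $r(t)$ counts the points of $A$ below $t$.

List $A\cup\{x,y,z\}$ as $u_1<\dots<u_{d+3}$. The indices of $x,y,z$ in this list are $r(x)+1$, $r(y)+2$, $r(z)+3$. So, after replacing $f$ by $-f$ if necessary, $f(u_i)$ has sign $(-1)^i$ at these three points.

The vectors $v(A)$ are independent. Hence some linear function $g(t)$ of $v(t)$ satisfies $g(u_i)=(-1)^i$ for all $u_i\in A$. For small $\varepsilon>0$, the function $f+\varepsilon g$ alternates in sign on $u_1,\dots,u_{d+3}$, so it has at least $d+2$ zeros. These are $d+2$ intersections of $\gamma$ with a hyperplane, a contradiction. ∎

**Lemma 2.** *Let $\{x_1<\dots<x_{n+d}\}$ be generic. Then the sequence $D(\{x_i,\dots,x_{i+d}\})$, $i=1,\dots,n$, changes sign at most $d+1$ times.*

*Proof.* For $0\le k\le d+1$, let *row $k$* be the sequence of signs of the tuples
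$$T_{k,i}=\{x_i,\dots,x_{i+k-1}\}\cup\{x_{n+k},\dots,x_{n+d}\},\qquad i=1,\dots,n.$$
Here a window of $k$ points slides, while the last $d+1-k$ points stay fixed. Row $0$ is constant, and row $d+1$ is the sequence in question. So it suffices to prove:

$$\text{row $k$ has at most one more sign change than row $k-1$.}\tag{$*$}$$

Suppose that $T_{k,i}$ and $T_{k,i+1}$ have opposite signs, and let $A$ be their intersection. Then
$$T_{k,i}=A+x_i,\qquad T_{k,i+1}=A+x_{i+k},\qquad T_{k-1,i+1}=A+x_{n+k-1},$$
where $i<i+k\le n+k-1$. The last two tuples either coincide or, by Lemma 1, have the same sign.

Thus every entry of row $k$ that immediately follows a sign change reappears in the same position of row $k-1$. If row $k$ has $s$ sign changes, these $s$ entries alternate, so row $k-1$ has at least $s-1$ sign changes. ∎

Call an interval $[p,q]$ a *loop* if $p<q$ and $\gamma(p)=\gamma(q)$.

**Lemma 3.** *If a closed interval $J\subset I$ is neither mixed nor a loop, then $\gamma$ is convex on $J$.*

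*Proof.* Suppose that a hyperplane $H$ contains $\gamma(T)$ for some tuple $T\subset J$. Then $\gamma(x)\notin H$ for all $x\notin T$. Also, $\gamma(T)$ spans $H$, since otherwise $\gamma(T+x)$ would lie in a hyperplane.

Take a nontrivial relation $\sum_{u\in T}c_uv(u)=0$. Its coefficients sum to zero, so at least two are nonzero. Let $s<t$ be the first two points with nonzero coefficients. If $J=[s,t]$, the relation says that $\gamma(s)=\gamma(t)$, which is excluded. So $J\setminus T$ has points both inside and outside $[s,t]$.

Put $B=T\setminus\{s,t\}$. For $x\in J\setminus T$, the relation gives
$$\det(v(t),v(x),v(B))=-\frac{c_s}{c_t}\det(v(s),v(x),v(B)).$$
Both sides are nonzero, because $\gamma(B+s)$ spans $H$ and $\gamma(x)\notin H$. Now sort the columns. The inversions between $x$ and $B$ are the same on both sides, so
$$\frac{D(B+t+x)}{D(B+s+x)}=C\cdot\operatorname{sgn}\big((x-s)(x-t)\big),$$
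with $C\ne0$ independent of $x$. This ratio is negative for some $x\in J\setminus T$. Hence $J$ is mixed, a contradiction. ∎

**Proof of Theorem 1.** Put $a_0=a$, and let $a_{j+1}$ be the largest $t\in[a_j,b]$ for which $[a_j,t]$ is not mixed. The largest such $t$ exists because the interior of a mixed interval is mixed.

We claim that $a_{d+2}=b$. If not, pick a tuple $T_{d+2}\subset(a_{d+2},b)$ of nonzero sign, and work backwards for $j=d+1,\dots,0$. Since $\min T_{j+1}>a_{j+1}$, the interval $[a_j,\min T_{j+1}]$ is mixed. So its interior contains a tuple $T_j$ of sign opposite to that of $T_{j+1}$.

We obtain $d+3$ tuples of alternating signs, each lying entirely to the left of the next. Perturb their union to be generic, keeping the order and these signs. Each $T_j$ consists of consecutive points of the union, so the sequence in Lemma 2 changes sign at least $d+2$ times. This contradiction proves the claim.

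Discarding one-point intervals, we have cut $I$ into at most $d+2$ unmixed intervals. By Lemma 3, $\gamma$ is convex on each one that is not a loop.

At most one of them is a loop. Otherwise, choose $d+2$ parameters that include the endpoints of two loops. They have at most $d$ distinct images, and these lie in a hyperplane, which is impossible.

If there is a loop $[p,q]$, cut it at any point $c$ with $\gamma(c)\ne\gamma(p)$. Both parts are convex by Lemma 3. ∎

## 3. Polygonal paths

The Ramsey-theoretic application in [1] uses a polygonal version of the theorem, which follows from the same argument. Consider a path $p_1\cdots p_N$ in *general position*, meaning that any $d+1$ or fewer vertices are affinely independent. It is $(\le k)$-crossing if every hyperplane containing no edge meets it in at most $k$ points.

**Proposition 2.** *For $d\ge2$, a $(\le d+1)$-crossing polygonal path in general position can be cut at vertices into at most $2d+5$ paths that are $(\le d)$-crossing.*

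*Proof.* We consider only tuples of vertices. The proof of Lemma 1 applies to them, because its final hyperplane can be perturbed to miss all vertices and the finitely many self-intersection points. Hence Lemma 2 holds for every subsequence of the vertices. It follows that there are no $d+3$ disjoint mixed blocks of consecutive vertices, since we could choose tuples of alternating signs from them.

Cut the path greedily at vertices into maximal unmixed subpaths $\pi_1,\dots,\pi_m$. For $j<m$, the path $\pi_j$ has at least $d+1\ge3$ vertices, and it becomes mixed when the next vertex is added. The enlarged blocks with odd $j<m$ are pairwise disjoint. Therefore $m\le2d+5$.

Suppose that a hyperplane $\{h=0\}$, with $h$ affine, contains no edge of $\pi_j$ but meets $\pi_j$ in at least $d+1$ points. Label each vertex with the sign of $h$. Give a vertex with $h=0$ the label opposite to that of its predecessor, or of its successor if it is the first vertex.

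Every zero of $h$ on $\pi_j$ lies on an edge with oppositely labelled ends, and every edge carries at most one zero. So the labels change at least $d+1$ times. After replacing $h$ by $-h$ if necessary, we find a subsequence $U=(u_0,\dots,u_{d+1})$ of vertices with $(-1)^ih(u_i)\ge0$ for all $i$. By general position, these numbers are not all zero.

The square matrix with columns $(h(u_i),1,u_i)$ is singular. Expanding along its first row gives
$$\sum_{i=0}^{d+1}(-1)^ih(u_i)\,D(U\setminus\{u_i\})=0.$$
This is impossible, since all the determinants $D(U\setminus\{u_i\})$ have the same nonzero sign. ∎

## 4. The exact value

**Theorem 3.** *$M(d)=d+2$ for $d\ge3$, and $M(2)=5$. For injective curves, the optimal number of pieces is $d+2$ for every $d\ge2$.*

The planar value $4$ reported in [1] is thus correct for injective curves. By Section 2, it is also correct if an unmixed loop, such as a circle, is accepted as one piece. With the definitions taken literally, a loop is not convex and must be cut.

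For the lower bounds we use one observation. On a convex piece $D$ never vanishes, so it has constant sign, because the tuples in an interval form a connected set. Hence *an interior point of $I$ all of whose neighbourhoods are mixed must be a cut point.*

**An injective curve needing $d+2$ pieces.** Let
$$\gamma(t)=\big(t,t^2,\dots,t^{d-1},w(t)\big),\qquad w(t)=\frac{t}{1+t^2}=\operatorname{Re}\frac1{t+\mathrm i}.$$
After multiplication by $1+t^2$, the equation of a hyperplane becomes a nonzero polynomial in $t$ of degree at most $d+1$. So $\gamma$ is $(\le d+1)$-crossing.

Let $V(T)>0$ be the Vandermonde determinant of $T$. The mean value theorem for divided differences gives $D(T)=V(T)\,w^{(d)}(\xi)/d!$ for some $\xi\in[\min T,\max T]$. For $0<\theta<\pi$,
$$w^{(d)}(\cot\theta)=(-1)^d\,d!\,(\sin\theta)^{d+1}\cos\big((d+1)\theta\big).$$
Thus $w^{(d)}$ changes sign at $d+1$ points. If $I$ contains them in its interior, all of them must be cut points.

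**A planar curve needing five pieces.** Consider the nodal cubic
$$\beta(t)=\frac{t(t-1)}{1+t^2}\,(1,t),\qquad -4\le t\le2.$$
Clearing the denominator shows that it is $(\le3)$-crossing. For $T=\{r,s,u\}$, its determinant is
$$D(T)=V(T)\,\frac{(1-r)(1-s)(1-u)+2rsu}{(1+r^2)(1+s^2)(1+u^2)}.$$
Put $\tau=-1/(2^{1/3}-1)\approx-3.85$. Tuples sufficiently close to a parameter $t$ are negative if $t<\tau$ and positive if $t>\tau$.

Since $\beta(0)=\beta(1)$, we may traverse the loop backwards. Put $\gamma(t)=\beta(1-t)$ on $[0,1]$ and $\gamma(t)=\beta(t)$ elsewhere. This curve is continuous and still $(\le3)$-crossing.

The local signs on $(-4,\tau)$, $(\tau,0)$, $(0,1)$, $(1,2)$ are now $-,+,-,+$. So $\tau$, $0$ and $1$ must be cut points. The loop $[0,1]$ needs a further cut, since the line through $\gamma(0)=\gamma(1)$ and $\gamma(1/2)$ meets it at three parameters.

**The upper bound $d+2$ for $d\ge3$.** By the proof of Theorem 1, we may assume that there is an unmixed loop $[p,q]$. For every $d$-set $A\subset I\setminus\{p,q\}$ we have $D(A+p)\ne0$, since otherwise a hyperplane would meet $\gamma$ at the $d+2$ parameters $A+p+q$.

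For $A\subset(p,q)$ we have $D(A+q)=(-1)^dD(A+p)$. Since $[p,q]$ is unmixed, $d$ is even, and so $d\ge4$.

For $A\subset[a,p)$, the sign of $D(A+p)$ is constant by connectedness. So for any generic set with last point $p$, row $d$ in the proof of Lemma 2 is constant. By $(*)$, row $d+1$ has at most one sign change.

Now run the greedy construction on $[a,p]$. If $a_2<p$, the backward selection gives three successive tuples of alternating signs in $(a,p)$. Add $p$, and perturb the other points to make the set generic. This gives two sign changes in row $d+1$, a contradiction.

So $[a,p]$ splits into at most two unmixed intervals, and by symmetry so does $[q,b]$. None of these is a loop, since we saw in Section 2 that two non-overlapping loops cannot exist. By Lemma 3 they are convex pieces. Together with the two parts of $[p,q]$, this gives at most $6\le d+2$ pieces.

These three arguments and Theorem 1 prove Theorem 3. ∎

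## References

[1] I. Bárány, J. Matoušek and A. Pór, *Curves in $\mathbb R^d$ intersecting every hyperplane at most $d+1$ times*, J. Eur. Math. Soc. 18 (2016), 2469–2482. arXiv:1309.1147.

[2] D. Derry, *Inflection hyperplanes of polygons*, Ann. Mat. Pura Appl. (1966). Cited from memory.

[3] O. Haupt, *Ein Satz über die reellen Raumkurven vierter Ordnung und seine Verallgemeinerung*, Math. Ann. 108 (1933). Cited from memory.

[4] S. N. Karp, *Sign variation, the Grassmannian, and total positivity*, J. Combin. Theory Ser. A 145 (2017), 308–339. arXiv:1503.05622.

[5] P. Scherk, *On differentiable arcs and curves IV: On the singular points of curves of order $n+1$ in projective $n$-space*, Ann. of Math. 46 (1945). Cited from memory.
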